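# Anonymous Heterogeneous Detection in Arbitrary Networks: A Reverse Transportation Inequality and the Exact Scope of the Single-Letter Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary detection when a fusion center receives one unlabeled report from each of $n$ independent sensors. Chen and Wang found single-letter error exponents for a fixed number of sensor groups and a fixed alphabet. We allow all sensors to differ and the alphabet to have any finite size, with no assumption on supports or likelihood ratios. First, we prove a reverse transportation inequality: two networks with the same expected histogram, whose outputs can be coupled to differ in $W$ reports on average, have Chernoff information at most $12W\log(en/W)$. Its dual form shows that an additive statistic plus a Lipschitz correction is always essentially optimal. Second, we give a necessary and sufficient condition for the single-letter Chernoff exponents to be correct up to $o(n)$: a $\chi^2$-type assignment distance between two least favorable networks must be $o(n)$. Finally, we determine which anonymous networks admit exponentially reliable detection, and which tolerate a positive fraction of Byzantine sensors. All constants are universal. The main tool is that the affinities between subnetworks are the coefficients of a Lorentzian polynomial.

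## I. Introduction

In distributed detection with identical sensors [2], the fusion center loses nothing if the reports arrive without labels. With heterogeneous sensors it can lose a great deal. Chen and Wang [1] measured this *price of anonymity* for $n$ sensors divided into $K$ groups. They showed that the optimal test depends only on the histogram of the reports, and they expressed its error exponents through a single-letter convex program. The program finds the cheapest way to deform the two hypotheses until their *expected* histograms coincide.

That analysis fixes $K$ and the alphabet as $n$ grows, so there are only polynomially many histograms. A network that grows by covering more territory behaves differently. Each sensor has its own distribution, the alphabet grows with the network, and a report may be attributable to only a few sensors. The histogram is then far from its expectation, and the method of types no longer applies. The single-letter formula can even predict exponent zero when the error probability is exponentially small.

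This leaves three questions for a general network. What does a good test look like? When is the single-letter formula correct? When does anonymity destroy exponential reliability altogether?

We begin with a converse bound (Theorem 3.1). The usual change-of-measure argument deforms both hypotheses into the *same* law of the histogram. We show that it is enough to deform them into two laws that have the same mean and are close in transportation distance. By duality, the mixture likelihood ratio of [1] can be replaced by an additive statistic plus an $L$-Lipschitz correction, at a loss per sensor that is exponentially small in $L$.

We then characterize the validity of the single-letter formula (Theorem 3.2). Let $\mathbf U,\mathbf V$ be the two networks that solve the convex program, and let $M=\sum_i(U_i+V_i)$. The formula is correct up to $o(n)$ **if and only if**
$$
\min_{\pi}\ \sum_{i=1}^n\sum_y\frac{\big(U_i(y)-V_{\pi(i)}(y)\big)^2}{M(y)}=o(n),
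$$
where $\pi$ ranges over permutations. The left side is the value of an assignment problem. The same distance gives necessary and sufficient conditions for exponential reliability (Corollary 3.1) and for tolerance of a positive fraction of Byzantine sensors (Section III-C).

When the condition fails, we bound the excess exponent from both sides but do not evaluate it in closed form. Exact evaluation includes computing the permanent (Example 2).

### Related Works

Marano and Willett [3] obtained the exponent trade-off for unlabeled, non-identically distributed observations over a fixed alphabet. Quickest detection in the model of [1] is treated in [4].

Han and Niles-Weed [5] and Liang and Han [6] bound the divergence between one permutation mixture and its i.i.d. counterpart. They use a channel overlap matrix, a version of which appears in Section V. Kontorovich [7] compares the total variation distance between product measures with that between their homogenizations. Here we compare two permutation mixtures with each other, including when both are far from i.i.d.

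Marton's inequality [8] bounds transportation distance by divergence. Our inequality goes in the other direction. Its proof uses the capacity method of Gurvits [9], in the paired-variable form of Anari, Oveis Gharan and Vinzant [10], together with Lorentzian polynomials [11], [12]. Bounds of this van der Waerden type lose a factor $e^{\Theta(n)}$, which is the scale we need to resolve. We avoid the loss by applying them only to the sensors on which a coupling fails.

Kudria, Luo and Majid [14] approximate the permanent within a subexponential factor by controlling unmatched vertices; see also Dong and Jain [15]. That idea is related to ours, but we must handle sums of fractional powers of two permanents. The contraction of paired variables used below also underlies recent work on counting common bases [16]; see [17] for log-concave weights.

Byzantine sensors were studied in [18]. Barni and Tondi [19] related adversarial distinguishability to optimal transport.

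Section II sets up the problem and Section III states the results. Sections IV and V prove the two main theorems. Section VI treats the exponent region, and Section VII discusses what remains open.

## II. Problem Formulation and Preliminaries

### A. Problem Setup

Let $\mathcal X$ be a finite alphabet, which may depend on $n$ in any way. A *network* is a list $\mathbf P=(P_1,\dots,P_n)$ of distributions on $\mathcal X$. The reports have law $P^{\otimes}=P_1\otimes\dots\otimes P_n$ under $\mathcal H_0$ and law $Q^{\otimes}$ under $\mathcal H_1$. They reach the fusion center in an unknown order.

Let $N\in\mathbb N^{\mathcal X}$ be the histogram of the reports, and let $F_{\mathbf P}$ and $F_{\mathbf Q}$ be its two laws. By [1, Sec. IV], the worst-case problem is equivalent to testing $F_{\mathbf P}$ against $F_{\mathbf Q}$. We write $\mathsf{P_F}$ and $\mathsf{P_M}$ for the type-I and type-II error probabilities.

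For $s\in(0,1)$, the *Chernoff exponent of order $s$* is
$$
C_s=-\log\sum_N F_{\mathbf P}(N)^{1-s}F_{\mathbf Q}(N)^s .
$$
The Chernoff information is $\sup_s C_s$. The standard Bhattacharyya bounds give
$$
\tfrac12e^{-2C_{1/2}}\le \min_{\text{tests}}(\mathsf{P_F}+\mathsf{P_M})\le e^{-C_{1/2}}. \tag{1}
$$

The *single-letter exponent* is
$$
E_s=\min\Big\{(1-s)\sum_iD(U_i\|P_i)+s\sum_iD(V_i\|Q_i)\ :\ \sum_iU_i=\sum_iV_i\Big\}. \tag{2}
$$
In the setting of [1], the numbers $E_s/n$ describe the supporting lines of the exponent region found there. If $E_s<\infty$, the minimizer $(\mathbf U,\mathbf V)$ is unique by strict convexity. We call it the *least favorable pair* of order $s$.

For a real statistic $\Lambda(N)$, put
$$
J_s(\Lambda)=-(1-s)\log \mathbb E_{\mathbf P}e^{s\Lambda}-s\log\mathbb E_{\mathbf Q}e^{-(1-s)\Lambda}.
$$
Hölder's inequality gives $J_s(\Lambda)\le C_s$. Adding a constant to $\Lambda$ leaves $J_s$ unchanged and can make the two expectations equal. After this normalization, the test that decides $\mathcal H_1$ when $\Lambda>\tau$ satisfies
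$$
\mathsf{P_F}\le e^{-J_s(\Lambda)-s\tau},\qquad \mathsf{P_M}\le e^{-J_s(\Lambda)+(1-s)\tau}. \tag{3}
$$
The log-likelihood ratio satisfies (3) with $C_s$ in place of $J_s(\Lambda)$.

### B. Notations

- Logarithms are natural, $H$ is Shannon entropy, and $[n]=\{1,\dots,n\}$. For a set $S$, we write $z^S=\prod_{i\in S}z_i$.
- $d(N,N')=\frac12\|N-N'\|_1$ is the number of reports that must be changed to turn $N$ into $N'$. Lipschitz constants refer to $d$.
- For laws $\mu,\nu$ on $\mathcal X^n$, $W(\mu,\nu)$ is the minimum of $\mathbb E\,d(N,N')$ over couplings of their histograms. We abbreviate $W(P^\otimes,Q^\otimes)$ to $W(\mathbf P,\mathbf Q)$.
- $\Delta(\mathbf P,\mathbf Q)=\frac12\|\sum_iP_i-\sum_iQ_i\|_1$.
- With $M=\sum_i(P_i+Q_i)$, the *assignment distance* is
$$
\rho(\mathbf P,\mathbf Q)=\min_\pi\sum_{i=1}^n\ \sum_{y:\,M(y)>0}\frac{(P_i(y)-Q_{\pi(i)}(y))^2}{M(y)}\ \in[0,2n].
$$

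### C. Transportation and Lorentzian Polynomials

By Kantorovich duality, $W(\mu,\nu)$ is the maximum of $\mathbb E_\nu\varphi(N)-\mathbb E_\mu\varphi(N)$ over 1-Lipschitz $\varphi$. Since $d$ is at most the Hamming distance, Marton's inequality [8] gives
$$
W(\mu,P^\otimes)^2\le\tfrac n2D(\mu\|P^\otimes). \tag{4}
$$

The polynomials in this subsection are homogeneous with nonnegative coefficients. Such a polynomial is *stable* if it does not vanish when all variables have positive imaginary part. It is *multiaffine* if it has degree at most one in each variable. We need only the following facts about stable and Lorentzian polynomials, and we count zero as Lorentzian.

- **(L1)** [13] Nonzero linear forms, elementary symmetric polynomials and products of stable polynomials are stable. The multiaffine part of a stable polynomial is stable or zero. If $\sum_Sc_Sz^S$ is stable, so is $\sum_Sc_Sz^{S^c}$.
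- **(L2)** [11] Stable polynomials are Lorentzian. The Lorentzian class is closed under products, coefficientwise limits, derivatives in nonnegative directions, and setting variables to zero. A nonzero Lorentzian polynomial is log-concave on the positive orthant.
- **(L3)** [11], [12] If $\sum_Sc_Sz^S$ is Lorentzian and $0<p\le1$, then $\sum_Sc_S^{\,p}z^S$ is Lorentzian.

To *contract* a pair of variables $(t,\bar t)$ is to apply $\partial_t+\partial_{\bar t}$ and then set $t=\bar t=0$. By (L2), contraction preserves the Lorentzian property.

For a multiaffine $g$ in $m$ pairs $(t_k,\bar t_k)$, let $\langle g\rangle$ be the result of contracting all pairs. It is the sum of the coefficients of the monomials that contain exactly one variable from each pair.

**Lemma 2.1 (Capacity Bound).** *If $g$ is multiaffine and Lorentzian and $p\in[0,1]^m$, then*
$$
\langle g\rangle\ \ge\ \prod_k\Big(\frac{p_k}{e^3}\Big)^{p_k}\operatorname{Cap}_p(g),
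\qquad
\operatorname{Cap}_p(g)=\inf_{t,\bar t>0}\frac{g(t,\bar t)}{\prod_kt_k^{p_k}\,\bar t_k^{\,1-p_k}} .
$$

Up to the constant, this lemma is due to Anari, Oveis Gharan and Vinzant [10]. Appendix A gives a proof.

## III. Main Results

### A. Main Contributions

We start with the converse bound and its consequence for decision rules.

**Theorem 3.1 (Reverse Transportation Inequality).** *Let $\mathbf P,\mathbf Q$ be any networks and let $s\in(0,1)$.*

*(a) Let $\mu,\nu$ be laws on $\mathcal X^n$ with the same expected histogram, and put $W=W(\mu,\nu)$. Then*
$$
C_s\le(1-s)D(\mu\|P^\otimes)+sD(\nu\|Q^\otimes)+12\,W\log\frac{en}{W},
$$
*where the last term is zero if $W=0$.*

*(b) Let $\mathcal T_L$ be the class of statistics $\sum_if(X_i)+\varphi(N)$, where $f$ is arbitrary and $\varphi$ is $L$-Lipschitz. Then $\sup_{\mathcal T_0}J_s=E_s$, and for every $L\ge0$,*
$$
C_s-12\,n\,e^{-s(1-s)L/12}\ \le\ \sup_{\Lambda\in\mathcal T_L}J_s(\Lambda)\ \le\ C_s .
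$$

**Remark 3.1.** If $\sum_iP_i=\sum_iQ_i$, we may take $\mu=P^\otimes$ and $\nu=Q^\otimes$, and only the last term in (a) remains. Exact equality of the means is essential: two deterministic networks that differ in one report have $W=1$ and $C_s=\infty$. In (b), a Lipschitz constant of order $\log n$ recovers $C_s$ up to an additive constant.

*Sketch of proof.* Couple $\mu$ and $\nu$, and set aside the sensors whose reports do not match. Equality of the means gives a fractional matching of these sensors, but an individual realization may have no completion. We show that the affinities between subnetworks form a Lorentzian polynomial. Lemma 2.1 then rounds the fractional matching at a cost that depends only on the discarded sensors. See Section IV.

The next theorem says exactly when the Lipschitz correction is needed.

**Theorem 3.2 (Scope of the Single-Letter Exponent).** *Let $\mathbf P,\mathbf Q$ be any networks and let $s\in(0,1)$. If $E_s=\infty$, then $C_s=\infty$. Otherwise, let $(\mathbf U,\mathbf V)$ be the least favorable pair, and put $W=W(\mathbf U,\mathbf V)$ and $r_s=\rho(\mathbf U,\mathbf V)/n$. Then*
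$$
2s(1-s)\frac{W^2}{n}\ \le\ C_s-E_s\ \le\ 12\,W\log\frac{en}W, \tag{5}
$$
*and, for a universal constant $c$,*
$$
s(1-s)\,e^{-c/r_s^2}\ \le\ \frac{C_s-E_s}{n}\ \le\ 34\,r_s^{1/4}. \tag{6}
$$
*In particular, for fixed $s$ and any sequence of networks with finite $E_s$,*
$$
C_s=E_s+o(n)\quad\text{if and only if}\quad r_s\to0 .
$$

*Sketch of proof.* Theorem 3.1 and Marton's inequality give (5). The following proposition converts (5) into (6). See Section V.

**Proposition 3.1.** *There is a universal constant $c_0$ such that, for any two networks with distances $W$, $\Delta$ and $\rho$,*
$$
\max\Big\{\Delta,\ n\,e^{-c_0(n/\rho)^2}\Big\}\ \le\ W\ \le\ \Delta+(4n^2\rho)^{1/3}.
$$

Here and in (6), the exponential is read as zero when the assignment distance vanishes.

**Corollary 3.1 (Exponential Reliability).** *A sequence of anonymous detection problems admits tests with $\mathsf{P_F}+\mathsf{P_M}\le e^{-\Omega(n)}$ if and only if*
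$$
\liminf_{n\to\infty}\frac{E_{1/2}+\rho(\mathbf P,\mathbf Q)}{n}>0 .
$$

Thus exponential reliability has only two sources. One is an additive statistic. The other is a positive fraction of sensors that stand out against the pooled measure $M$ and cannot be paired with similar sensors under the other hypothesis.

### B. Examples

**Example 1 (the formula holds).** Dropping the cross terms gives
$$
\rho(\mathbf U,\mathbf V)\le\sum_{i,y}\frac{U_i(y)^2+V_i(y)^2}{M(y)}=2n\,p_{\rm id}.
$$
To interpret $p_{\rm id}$, choose one of the $2n$ laws uniformly, observe one report from it, and guess the law by sampling from the posterior. Then $p_{\rm id}$ is the probability of a correct guess.

The formula therefore holds whenever $p_{\rm id}\to0$, even if all sensors differ and the alphabet is arbitrarily large. With $K$ groups, $2np_{\rm id}\le\min\{2K,|\mathcal X|\}$, which covers the setting of [1]. At the opposite extreme, if every report contains its sender's label, then $\mathbf U=\mathbf V$ and $r_s=0$.

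**Example 2 (the formula fails).** Let $\mathcal X$ be the edge set of a $k$-regular bipartite graph with $n$ vertices on each side, where $k\ge2$. Under $\mathcal H_0$ each left vertex reports a uniform incident edge, and under $\mathcal H_1$ each right vertex does.

The expected histograms agree, so $E_s=0$. A direct computation gives $r_s=1-1/k$. The histograms that are possible under both hypotheses are the perfect matchings, so
$$
C_s=n\log k-\log\#\{\text{perfect matchings}\}.
$$
This is of order $n$, and computing $e^{-C_s}$ exactly is #P-hard [22].

**Example 3 (the lower bound in (6) cannot be polynomial).** Use blocks of $m\ge2$ sensors, each block with its own binary alphabet. Within a block, take Bernoulli parameters $\cos^2(\pi j/m)$ under $\mathcal H_0$ and $\cos^2(\pi(j+\frac12)/m)$ under $\mathcal H_1$, for $0\le j<m$.

These parameters are the roots of $T_m(2p-1)=\pm1$, where $T_m$ is the Chebyshev polynomial. The generating functions of the two block counts therefore differ by $\pm2^{2-2m}(z-1)^m$. Hence $E_s=0$ and $C_s/n=O(2^{-m})$, whereas $r_s$ is of order $m^{-3}$.

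### C. Distributed Detection with Byzantine Attacks

Suppose an attacker knows the hypothesis, sees all reports, and may replace at most $n_b$ of them.

**Proposition 3.2.** *Let $W=W(\mathbf P,\mathbf Q)$ and $t>0$. If $2n_b\le W-t$, some test has both error probabilities at most $e^{-t^2/(2n)}$ under every attack. If $2n_b\ge W+t$, some attack forces $\mathsf{P_F}+\mathsf{P_M}\ge1-e^{-t^2/(2n)}$ for every test.*

The proof is a standard concentration argument, given in Appendix B. The critical fraction of Byzantine sensors is thus $W/(2n)$. By Proposition 3.1, it is bounded away from zero if and only if $(\Delta+\rho)/n$ is. When $\rho(\mathbf P,\mathbf Q)=o(n)$, it equals half the total variation distance between the average distributions, up to $o(1)$.

## IV. Proof of Theorem 3.1

For $S\subseteq[n]$, let $F_{\mathbf P,S}$ be the law of the histogram of the sensors in $S$. For $|S|=|T|$, define the *affinity*
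$$
b(S,T)=\sum_NF_{\mathbf P,S}(N)^{1-s}F_{\mathbf Q,T}(N)^s .
$$
Adding two histograms is a form of data processing, so it cannot decrease affinity. Therefore
$$
b(S,T)\,b(S^c,T^c)\le b([n],[n])=e^{-C_s}. \tag{7}
$$

**Lemma 4.1.** *The polynomial $\displaystyle\Phi(z,\bar w)=\sum_{|S|=|T|}b(S,T)\,z^{S^c}\bar w^{T}$ is Lorentzian.*

*Proof.* Split every letter into $m$ equally likely copies, and let $\tilde P_i,\tilde Q_j$ be the resulting laws on $\mathcal Y=\mathcal X\times[m]$. The multiaffine part of $\prod_i\big(z_i+\sum_{a\in\mathcal Y}\tilde P_i(a)x_a\big)$ is
$$
\sum_{|S|=|I|}\operatorname{per}(\tilde P_{S,I})\,z^{S^c}x^I ,
$$
where $I\subseteq\mathcal Y$ and $\tilde P_{S,I}=(\tilde P_i(a))_{i\in S,a\in I}$. It is stable by (L1). The same construction for $\mathbf Q$, followed by complementation, gives the stable polynomial
$$
\sum_{|T|=|I|}\operatorname{per}(\tilde Q_{T,I})\,\bar w^{T}\bar x^{I^c}.
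$$

Raise the coefficients of the first polynomial to the power $1-s$ and those of the second to the power $s$. Multiply the results and contract every pair $(x_a,\bar x_a)$. By (L2) and (L3), we obtain a Lorentzian polynomial whose coefficient at $z^{S^c}\bar w^T$ is
$$
b_m(S,T)=\sum_I\operatorname{per}(\tilde P_{S,I})^{1-s}\operatorname{per}(\tilde Q_{T,I})^s .
$$

There are $\prod_y\binom m{N_y}$ sets $I$ that project to a given histogram $N$. For each of them,
$$
\operatorname{per}(\tilde P_{S,I})=F_{\mathbf P,S}(N)\prod_yN_y!\,m^{-N_y},
$$
and likewise for $\mathbf Q$. Hence $b_m(S,T)\to b(S,T)$ as $m\to\infty$. Limits of Lorentzian polynomials are Lorentzian. ∎

*Proof of Theorem 3.1(a).* We may assume that both divergences are finite. If $W=0$, the two histogram laws coincide, and the claim follows from Jensen's inequality and data processing. So let $W>0$.

**Part 1 (Coupling).** Couple $X\sim\mu$ and $Y\sim\nu$ so that their histograms are at expected distance $W$. Let $N$ be the coordinatewise minimum of the two histograms. Choose $S,T\subseteq[n]$, as functions of $(X,Y)$, so that $X_S$ and $Y_T$ both have histogram $N$. Define
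$$
u_i(y)=\Pr(i\notin S,\ X_i=y),\qquad v_j(y)=\Pr(j\notin T,\ Y_j=y),
$$
and let $\delta_i$ and $\delta_j'$ be the total masses of $u_i$ and $v_j$. Then $\sum_i\delta_i=\sum_j\delta'_j=W$.

Because the expected histograms agree,
$$
\omega:=\sum_iu_i=\sum_jv_j .
$$
Consequently the numbers $x_{ij}=\sum_yu_i(y)v_j(y)/\omega(y)$ have row sums $\delta_i$ and column sums $\delta'_j$. Here and below, letters with $\omega(y)=0$ are omitted from such sums.

Split the divergence cost into a matched part and an unmatched part:
$$
D_0=\mathbb E_S\,D\big(\mathrm{law}(N\mid S)\,\big\|\,F_{\mathbf P,S}\big),\qquad
D_1=\sum_{i,y}u_i(y)\log\frac{u_i(y)}{P_i(y)} .
$$
Define $D_0'$ and $D_1'$ in the same way from $T$, $v$ and $\mathbf Q$. Divergence from a product law is superadditive over coordinates. Combining this with data processing and convexity gives
$$
\begin{aligned}
D(\mu\|P^\otimes)+I(X;S)&=\mathbb E_S\,D\big(\mathrm{law}(X\mid S)\,\big\|\,P^\otimes\big)\\
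&\ge D_0+\sum_{i:\,\delta_i>0}\delta_i\,D(u_i/\delta_i\,\|\,P_i)\ \ge\ D_0+D_1 .
\end{aligned}
$$
Also $I(X;S)\le H(S)\le W\log(en/W)$, since $\mathbb E|S^c|=W$. The same bounds hold for $T$. Writing
$$
\mathcal D=(1-s)(D_0+D_1)+s(D_0'+D_1'),
$$
we obtain
$$
\mathcal D\le(1-s)D(\mu\|P^\otimes)+sD(\nu\|Q^\otimes)+W\log\frac{en}W . \tag{8}
$$

**Part 2 (The matched sensors).** Expand $\Phi$ as a sum over triples $(S,T,N)$, and apply Jensen's inequality with the law of the random triple from Part 1. For positive $z$ and $\bar w$,
$$
\log\Phi\ge H(S,T,N)+\mathbb E\log\big[F_{\mathbf P,S}(N)^{1-s}F_{\mathbf Q,T}(N)^s\,z^{S^c}\bar w^T\big].
$$
Since $H(S,T,N)\ge(1-s)H(N\mid S)+sH(N\mid T)$, it follows that
$$
\Phi(z,\bar w)\ \ge\ e^{-(1-s)D_0-sD_0'}\prod_iz_i^{\delta_i}\prod_j\bar w_j^{\,1-\delta_j'} . \tag{9}
$$

**Part 3 (The unmatched sensors).** Define
$$
B_{ij}=\sum_y\Big(\frac{P_i(y)v_j(y)}{\omega(y)}\Big)^{1-s}\Big(\frac{Q_j(y)u_i(y)}{\omega(y)}\Big)^{s}.
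$$
We claim that whenever $|S'|=|T'|$,
$$
\operatorname{per}(B_{S',T'})\le b(S',T'). \tag{10}
$$

Expand the permanent as a sum over bijections $\pi:S'\to T'$ and letters $(y_i)_{i\in S'}$. By Hölder's inequality, the terms whose letters have histogram $N$ contribute at most
$$
\Big(\sum\prod_i\frac{P_i(y_i)v_{\pi(i)}(y_i)}{\omega(y_i)}\Big)^{1-s}
\Big(\sum\prod_i\frac{Q_{\pi(i)}(y_i)u_i(y_i)}{\omega(y_i)}\Big)^{s}.
$$
In the first sum, fix the letters and sum over $\pi$. Because $\sum_jv_j=\omega$, this sum is at most $F_{\mathbf P,S'}(N)$. After indexing the letters by $T'$, the second sum is at most $F_{\mathbf Q,T'}(N)$ for the same reason. Summing over $N$ proves (10).

Each nonzero summand of $B_{ij}$ equals $\frac{u_iv_j}{\omega}(P_i/u_i)^{1-s}(Q_j/v_j)^s$, evaluated at $y$. Applying Jensen's inequality for each pair $(i,j)$ and summing gives
$$
\sum_{i,j}x_{ij}\log\frac{B_{ij}}{x_{ij}}\ \ge\ -(1-s)D_1-sD_1' . \tag{11}
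$$

**Part 4 (Rounding).** Let $\theta=(W/n)^2$. In the pairs of variables $(z_i,\bar z_i)$, $(w_j,\bar w_j)$ and $(t_{ij},\bar t_{ij})$, define
$$
g=\Phi(z,\bar w)\ \prod_i\Big(\bar z_i+\theta\sum_jB_{ij}t_{ij}\Big)\ \prod_j\Big(\prod_i\bar t_{ij}+w_j\sum_i\prod_{k\ne i}\bar t_{kj}\Big).
$$
The row factors are linear forms, and the column factors are elementary symmetric polynomials. Distinct factors use disjoint variables. By Lemma 4.1, $g$ is multiaffine and Lorentzian.

Consider a monomial that contains exactly one variable from each pair and uses the term $(S,T)$ of $\Phi$. Row $i$ supplies one variable $t_{ij}$ exactly when $i\notin S$. Column $j$ omits one variable $\bar t_{ij}$ exactly when $j\notin T$. The supplied and omitted positions must coincide, so they form a bijection from $S^c$ to $T^c$. By (7) and (10),
$$
\langle g\rangle=\sum_{S,T}\theta^{|S^c|}\,b(S,T)\operatorname{per}(B_{S^c,T^c})
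\le e^{-C_s}\sum_k\binom nk^2\theta^k
\le e^{-C_s+2W}. \tag{12}
$$

We now bound the capacity of $g$, with $p$ equal to $\delta_i$, $\delta'_j$ and $x_{ij}$ on the three kinds of pairs. By the weighted AM–GM inequality, row $i$ and column $j$ are respectively at least
$$
\bar z_i^{\,1-\delta_i}\prod_j\Big(\frac{\theta B_{ij}t_{ij}}{x_{ij}}\Big)^{x_{ij}}
\qquad\text{and}\qquad
w_j^{\delta_j'}\prod_i\bar t_{ij}^{\,1-x_{ij}}\,x_{ij}^{-x_{ij}} .
$$
Together with (9) and (11), this gives
$$
\log\operatorname{Cap}_p(g)\ge-\mathcal D+W\log\theta+\sum_{i,j}x_{ij}\log\frac1{x_{ij}} .
$$

Apply Lemma 2.1. The last sum cancels the factor $\prod x_{ij}^{x_{ij}}$ in that lemma. Each of $\sum_i\delta_i\log(1/\delta_i)$ and $\sum_j\delta_j'\log(1/\delta_j')$ is at most $W\log(n/W)$, and the coordinates of $p$ sum to $3W$. Therefore
$$
\log\langle g\rangle\ge-\mathcal D-4W\log\frac nW-9W .
$$
With (12), this yields $C_s\le\mathcal D+4W\log(n/W)+11W$. Substituting (8) leaves a remainder of $5W\log(n/W)+12W$, which is at most $12W\log(en/W)$. ∎

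*Proof of Theorem 3.1(b).* By the Gibbs variational principle,
$$
J_s(\Lambda)=\min_{\mu,\nu}\Big\{(1-s)D(\mu\|P^\otimes)+sD(\nu\|Q^\otimes)+s(1-s)\big(\mathbb E_\nu\Lambda-\mathbb E_\mu\Lambda\big)\Big\}.
$$
The pairs with $\mu\ll P^\otimes$ and $\nu\ll Q^\otimes$ form a compact convex set. The objective is continuous and convex on this set, and affine in $\Lambda$. By the minimax theorem [23], we may exchange the minimum with the supremum over $\mathcal T_L$.

The supremum over $f$ is infinite unless the expected histograms agree. The supremum over $\varphi$ is given by Kantorovich duality. Thus
$$
\sup_{\mathcal T_L}J_s=\min_{\mathbb E_\mu N=\mathbb E_\nu N}\Big\{(1-s)D(\mu\|P^\otimes)+sD(\nu\|Q^\otimes)+\kappa\,W(\mu,\nu)\Big\},
$$
where $\kappa=s(1-s)L$.

If $L=0$, replacing $\mu$ and $\nu$ by the products of their marginals cannot increase the objective, so the minimum is $E_s$. In general, part (a) bounds the minimum below by
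$$
C_s-\max_{0\le W\le n}\Big\{12W\log\frac{en}W-\kappa W\Big\}=C_s-12ne^{-\kappa/12}.
$$
The upper bound $J_s\le C_s$ was noted in Section II. ∎

## V. Proof of Theorem 3.2

We first prove Proposition 3.1. The bound $W\ge\Delta$ is Jensen's inequality. The other two bounds are the following lemmas.

**Lemma 5.1.** *$W\le\Delta+(4n^2\rho)^{1/3}$.*

*Proof.* Relabel $\mathbf Q$ so that the identity permutation attains $\rho$. Let $\varphi$ be 1-Lipschitz, and extend it to all of $\mathbb N^{\mathcal X}$ with the same Lipschitz constant for $\frac12\|\cdot\|_1$. The increment $h_y(N)=\varphi(N+\mathbf 1_y)-\varphi(N)$ then satisfies $|h_y|\le\frac12$.

Erase each report independently with probability $\eta\in(0,1)$. Under either hypothesis, this changes $\mathbb E\varphi$ by at most $\eta n/2$.

Now interpolate, letting sensor $i$ report from $(1-t)P_i+tQ_i$ before erasure. If $\xi_i$ indicates that report $i$ is erased, then
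$$
\frac{d}{dt}\mathbb E\varphi(N)=(1-\eta)\sum_{i,y}\big(Q_i(y)-P_i(y)\big)\,\mathbb E[h_y(N)\mid\xi_i=1].
$$
The conditional expectation equals $\mathbb Eh_y+\gamma_i(y)$, where $\gamma_i(y)=\operatorname{Cov}(h_y,\xi_i)/\eta$. The $\xi_i$ are independent, so Bessel's inequality gives $\sum_i\gamma_i(y)^2\le1/(4\eta)$.

The terms $\mathbb Eh_y$ contribute at most $\Delta$ to the derivative. By Cauchy–Schwarz and $\sum_yM(y)=2n$, the remaining terms contribute at most
$$
\sqrt\rho\,\Big(\sum_yM(y)\sum_i\gamma_i(y)^2\Big)^{1/2}\le\sqrt{\frac{\rho n}{2\eta}} .
$$
Hence $W\le\Delta+\eta n+\sqrt{\rho n/(2\eta)}$. Letting $\eta$ tend to $(\rho/(2n))^{1/3}$ proves the lemma. ∎

**Lemma 5.2.** *If $\rho>0$, then $W\ge n\,e^{-c_0(n/\rho)^2}$ for a universal constant $c_0$.*

*Proof.* List the laws of both networks as $R_1,\dots,R_{2n}$, and discard the letters with $M(y)=0$. Define
$$
\langle R,R'\rangle=\sum_y\frac{R(y)R'(y)}{M(y)},\qquad A_{kl}=\langle R_k,R_l\rangle,\qquad a_k=\frac{R_k}{M}.
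$$
Then $\sum_ka_k=1$. The matrix $A$ is symmetric and nonnegative, and its rows sum to one. Put $\varepsilon=\rho/(4n)\le\frac12$.

**Part 1 (Many clusters are unbalanced).** Call $k$ *heavy* if $A_{kk}\ge\varepsilon$. Let $\mathcal B(k)=\{l:A_{kl}\ge\varepsilon/2\}$, so that $|\mathcal B(k)|\le2/\varepsilon$. Join $k$ and $l$ by an edge if $\|R_k-R_l\|\le\tau:=\varepsilon^{3/2}/8$, and call the connected components *clusters*.

Let $k$ be heavy. Every $l$ within $2/\varepsilon$ steps of $k$ satisfies
$$
\|R_l-R_k\|\le\tfrac14\sqrt\varepsilon,\qquad
A_{kl}\ge\|R_k\|\big(\|R_k\|-\tfrac14\sqrt\varepsilon\big)\ge\tfrac34\varepsilon . \tag{13}
$$
In particular $l\in\mathcal B(k)$. A shortest path from $k$ with more than $2/\varepsilon$ steps would therefore put more than $2/\varepsilon$ indices in $\mathcal B(k)$. So (13) holds throughout the cluster of $k$.

Call a set of indices *balanced* if it contains equally many from each network. Call a heavy index *bad* if its cluster is unbalanced.

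Pair the two networks inside each balanced cluster that contains a heavy index. By (13), each such pair costs at most $\varepsilon/4$. Pair the remaining indices arbitrarily, and use $\|R_k-R_l\|^2\le A_{kk}+A_{ll}$. Each remaining index is either bad or has $A_{kk}<\varepsilon$. Hence
$$
\rho\le2\varepsilon n+\#\{\text{bad indices}\},
$$
and there are at least $2\varepsilon n$ bad indices.

**Part 2 (A separating function).** Fix a bad index $k$, with cluster $\mathcal C$. For $\zeta\in[0,1]^{\mathcal B(k)}$, define
$$
f_k=\tfrac12a_k+\tfrac{\varepsilon}{16}\sum_{l\in\mathcal B(k)}\zeta_l\,a_l,\qquad
\lambda_l=\sum_yR_l(y)f_k(y).
$$
Then $0\le f_k\le17/32$ and $\sum_l\lambda_l\le1$. Moreover, $\lambda_l\ge3\varepsilon/8$ for $l\in\mathcal C$, and $\lambda_l<5\varepsilon/16$ for $l\notin\mathcal B(k)$.

Let $l\in\mathcal C$ and $l'\in\mathcal B(k)\setminus\mathcal C$. These indices are not adjacent, so
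$$
(A_{ll}-A_{ll'})+(A_{l'l'}-A_{ll'})>\tau^2 .
$$
In $\lambda_l-\lambda_{l'}$, the coefficient of $\zeta_l$ or of $\zeta_{l'}$ therefore has absolute value at least $\varepsilon\tau^2/32=2^{-11}\varepsilon^4$.

Choose $\zeta$ uniformly at random and put $\gamma=2^{-14}\varepsilon^6$. Then $|\lambda_l-\lambda_{l'}|\le\gamma$ has probability at most $\varepsilon^2/4$. There are at most $2/\varepsilon^2$ such pairs. We can thus fix $\zeta$ so that every value $\lambda_l$ with $l\in\mathcal C$ is more than $\gamma$ away from every value with index outside $\mathcal C$.

Sort all the $\lambda_l$ and cut the list at each gap larger than $\gamma$. The cluster $\mathcal C$ is a union of the resulting blocks, so one of its blocks is unbalanced. Consider the point $\gamma/2$ below this block and the point $\gamma/2$ above it. At least one of them, say $\alpha$, has the following properties:

- $\varepsilon/4\le\alpha\le1$;
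- $|\lambda_l-\alpha|\ge\gamma/2$ for every $l$;
- the set $\{l:\lambda_l>\alpha\}$ is unbalanced.

**Part 3 (Counting zeros).** Retain each report $y$ independently with probability $f_k(y)$. Let $Z$ and $Z'$ be the numbers of retained reports under $\mathbf P$ and $\mathbf Q$. Then
$$
G(t):=\mathbb E(1-t)^Z=\prod_{l\text{ from }\mathbf P}(1-t\lambda_l),
$$
and $G'(t):=\mathbb E(1-t)^{Z'}$ is the corresponding product for $\mathbf Q$. By the third property of $\alpha$, these polynomials have different numbers of zeros in the disc $|t|<1/\alpha$.

On the circle $|t|=1/\alpha$, every factor has modulus at least $\gamma/2$. At most $2/\alpha$ factors have $\lambda_l>\alpha/2$, and the product of the others has modulus at least $e^{-2/\alpha}$. So $|G|\ge(\gamma/(2e))^{8/\varepsilon}$ on the circle. By Rouché's theorem, some $t$ on the circle satisfies
$$
|G(t)-G'(t)|\ge\Big(\frac{\gamma}{2e}\Big)^{8/\varepsilon}. \tag{14}
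$$

Let $(N,N')$ be an optimal coupling of the histograms, the same for every $k$. Use the same retention coins for the reports that $N$ and $N'$ share. Then
$$
\Pr(Z\ne Z')\le q_k:=\mathbb E\sum_yf_k(y)\,|N_y-N'_y| .
$$
Also $\mathbb E(1+1/\alpha)^{2Z}\le\exp\big((1+1/\alpha)^2\big)\le e^{25/\varepsilon^2}$, and likewise for $Z'$. By Cauchy–Schwarz, the left side of (14) is at most $2\sqrt{q_k}\,e^{13/\varepsilon^2}$. Therefore $q_k\ge e^{-c_1/\varepsilon^2}$ for a universal constant $c_1$.

**Part 4 (Summation).** By symmetry of $A$, each $l$ belongs to at most $2/\varepsilon$ of the sets $\mathcal B(k)$. Hence $\sum_{k\text{ bad}}f_k\le\frac12+\frac18\le1$, and
$$
2W\ \ge\ \sum_{k\text{ bad}}q_k\ \ge\ 2\varepsilon n\,e^{-c_1/\varepsilon^2}.
$$
Since $\varepsilon=\rho/(4n)\le\frac12$, the lemma follows. ∎

*Proof of Theorem 3.2.*

**Part 1 (Achievability).** Suppose $C_s<\infty$, and define the tilted law
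$$
\Gamma=e^{C_s}F_{\mathbf P}^{1-s}F_{\mathbf Q}^{s}. \tag{15}
$$
Obtain $\mu$ by drawing $N\sim\Gamma$ and then drawing the reports from $P^\otimes$ conditioned on $N$. Obtain $\nu$ in the same way from $Q^\otimes$. Then $W(\mu,\nu)=0$ and
$$
C_s=(1-s)D(\mu\|P^\otimes)+sD(\nu\|Q^\otimes). \tag{16}
$$
The marginals $(\mu_i)$ and $(\nu_i)$ are feasible in (2) with finite cost, so $E_s<\infty$.

We use the Pythagorean argument for information projections [24]. Along the segment from $(\mathbf U,\mathbf V)$ to these marginals, the objective in (2) has nonnegative initial derivative. This forces $\mu_i\ll U_i$ and $\nu_i\ll V_i$, and it gives
$$
(1-s)\sum_i\mathbb E_{\mu_i}\log\frac{U_i}{P_i}+s\sum_i\mathbb E_{\nu_i}\log\frac{V_i}{Q_i}\ \ge\ E_s .
$$
Subtracting this from (16) and applying (4), we get
$$
\begin{aligned}
C_s-E_s&\ge(1-s)D(\mu\|U^\otimes)+sD(\nu\|V^\otimes)\\
&\ge\frac2n\Big[(1-s)W(\mu,U^\otimes)^2+s\,W(\nu,V^\otimes)^2\Big].
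\end{aligned}
$$
The two distances in the bracket sum to at least $W(\mathbf U,\mathbf V)$. The bracket is therefore at least $s(1-s)W(\mathbf U,\mathbf V)^2$. This is the lower bound in (5), and Lemma 5.2 gives the lower bound in (6).

**Part 2 (Converse).** Suppose $E_s<\infty$. Theorem 3.1(a), with $\mu=U^\otimes$ and $\nu=V^\otimes$, shows that $C_s<\infty$ and gives the upper bound in (5).

Since $\Delta(\mathbf U,\mathbf V)=0$, Lemma 5.1 gives $W/n\le(4r_s)^{1/3}$. Using $x\log(e/x)\le2x^{3/4}$ on $[0,1]$, we obtain $(C_s-E_s)/n\le24(4r_s)^{1/4}\le34\,r_s^{1/4}$. ∎

*Proof of Corollary 3.1.* By (1), exponential reliability is equivalent to $\liminf C_{1/2}/n>0$.

We have $C_{1/2}\ge E_{1/2}$. Applying (4) directly to (16) also gives $C_{1/2}\ge W(\mathbf P,\mathbf Q)^2/(2n)$. With Lemma 5.2, these two bounds prove sufficiency.

Conversely, suppose that $E_{1/2}$ and $\rho(\mathbf P,\mathbf Q)$ are both $o(n)$ along a subsequence. By Pinsker's inequality,
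$$
\sum_i\|U_i-P_i\|_1+\sum_i\|V_i-Q_i\|_1=o(n).
$$
Hence $\Delta(\mathbf P,\mathbf Q)=o(n)$, and Lemma 5.1 gives $W(\mathbf P,\mathbf Q)=o(n)$. The triangle inequality then gives $W(\mathbf U,\mathbf V)=o(n)$. By (5), $C_{1/2}=o(n)$ along the subsequence. ∎

## VI. The Exponent Region in Chernoff's Regime

Theorem 3.2 also decides which points of the single-letter trade-off curve are optimal. Call a pair $(a,b)$ *achievable* if some tests have $\mathsf{P_F}\le e^{-na+o(n)}$ and $\mathsf{P_M}\le e^{-nb+o(n)}$.

**Theorem 6.1.** *Suppose $E_t/n$ converges to a finite limit $\psi(t)$ for all $t$ near $s\in(0,1)$, and $\psi$ is differentiable at $s$. Put*
$$
\mathsf{E_F}=\psi(s)-s\psi'(s),\qquad \mathsf{E_M}=\psi(s)+(1-s)\psi'(s).
$$
*Then $(\mathsf{E_F},\mathsf{E_M})$ is achievable. It lies on the boundary of the achievable region if and only if $\liminf_nr_s=0$.*

*Proof.* Let $\ell=\log(F_{\mathbf Q}/F_{\mathbf P})$.

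**Part 1 (Achievability).** Threshold $\ell$ at $\tau=-n\psi'(s)$. By (3), the pair $(\mathsf{E_F}+\gamma,\mathsf{E_M}+\gamma)$ is achievable for $\gamma=\liminf(C_s-E_s)/n\ge0$. If $\liminf r_s>0$, then $\gamma>0$ by (6), and the point is interior.

**Part 2 (Converse).** Pass to a subsequence on which $r_s\to0$, so that $C_s=n\psi(s)+o(n)$. Under the law $\Gamma$ in (15), for small $h$ of either sign,
$$
\log\mathbb E_\Gamma e^{h\ell}=C_s-C_{s+h}\le n\big(\psi(s)-\psi(s+h)\big)+o(n),
$$
because $C_{s+h}\ge E_{s+h}$. Markov's inequality and differentiability imply that $\ell/n\to-\psi'(s)$ in $\Gamma$-probability.

On the support of $\Gamma$, we have $F_{\mathbf P}=\Gamma e^{-C_s-s\ell}$ and $F_{\mathbf Q}=\Gamma e^{-C_s+(1-s)\ell}$. So for every $\gamma>0$ and every sequence of tests,
$$
e^{n(\mathsf{E_F}+\gamma)}\,\mathsf{P_F}+e^{n(\mathsf{E_M}+\gamma)}\,\mathsf{P_M}\ \ge\ 1-o(1).
$$
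Thus no pair that is strictly larger in both coordinates is achievable. ∎

## VII. Discussion

### A. The Neyman–Pearson Endpoint

Our results concern orders $s\in(0,1)$. The endpoint with a fixed type-I level needs further assumptions, even for two groups.

Let $n$ be even and let every $P_i$ be $\mathrm{Ber}(1/2)$. Under $\mathcal H_1$, let half the sensors always report $0$ and the others always report $1$. The expected histograms agree and $\rho$ is bounded. Yet the test that decides $\mathcal H_1$ exactly when it sees $n/2$ ones has $\mathsf{P_M}=0$ and $\mathsf{P_F}=O(n^{-1/2})$. The fixed-level formula of [1] gives exponent zero here, so it requires a support condition. Theorem 3.2 needs none.

### B. The Size of the Excess Exponent

We have not optimized the dependence on $r_s$ in (6). Example 3 shows that the lower bound must decay faster than every power of $r_s$, but the best rate is open. We also do not know whether the logarithm in Theorem 3.1(a) can be removed.

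The proof of Lemma 4.1 expresses $e^{-C_s}$ as a limit of subset convolutions of log-concave weights. Chen and Liu [17] approximate such convolutions in randomized polynomial time, given evaluation oracles. Our weights are powers of permanents, which are hard to evaluate exactly. We have not carried out the error analysis needed to use approximate values in their algorithm.

## VIII. Conclusion

For arbitrary anonymous networks, the single-letter exponent is the best Chernoff bound that an additive statistic can give. Any remaining exponent is recovered by a Lipschitz correction, and its size is controlled from both sides by the transportation distance of the least favorable pair. The remainder is of order $n$ exactly when an explicit assignment distance is. This determines the range of validity of the Chen–Wang formula in Chernoff's regime, and it identifies all networks in which detection remains exponentially reliable without labels.

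## Appendix A: Proof of Lemma 2.1

Fix positive values for all variables except one pair $(t,\bar t)$, whose weight is $p$. Write
$$
g=a+bt+c\bar t+dt\bar t ,
$$
so that contracting this pair gives $b+c$.

If $a>0$, log-concavity makes the Hessian of $\log g$ at $t=\bar t=0$ negative semidefinite. This means $(ad-bc)^2\le b^2c^2$, and so $ad\le2bc$. The last inequality is trivial if $a=0$.

Put $t=x\bar t$ with $0<x\le\frac12$, and optimize over $\bar t$:
$$
\inf_{\bar t>0}\frac{g}{t^p\,\bar t^{\,1-p}}=x^{-p}\big(bx+c+2\sqrt{adx}\big)\le x^{-p}\big(b+c(1+4x)\big).
$$
The inequality uses $2\sqrt{2bcx}\le b/2+4cx$. Take $x=p/2$, or let $x\to0$ if $p=0$. The bound becomes at most
$$
(2e^2/p)^p(b+c)\le(e^3/p)^p(b+c).
$$

Thus, after one contraction, the capacity is at least $(p/e^3)^p$ times its previous value. The contracted polynomial is again multiaffine and Lorentzian, so induction on the number of pairs completes the proof. ∎

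## Appendix B: Proof of Proposition 3.2

By McDiarmid's inequality [20], under either hypothesis a 1-Lipschitz statistic exceeds its mean by $a$ or more with probability at most $e^{-2a^2/n}$. The same bound holds for downward deviations. Put $\delta=e^{-t^2/(2n)}$.

Suppose $2n_b\le W-t$. Take a 1-Lipschitz $\varphi$ whose means under the two hypotheses differ by $W$, and threshold it at their midpoint. An attack changes $\varphi$ by at most $n_b$. An error therefore requires a deviation of at least $t/2$ before the attack, which has probability at most $\delta$.

Now suppose $2n_b\ge W+t$. Let $\mathcal A$ be a set of histograms with $F_{\mathbf P}(\mathcal A)>\delta$. Concentration gives $\mathbb E_{\mathbf P}\,d(N,\mathcal A)<t/2$, and so $\mathbb E_{\mathbf Q}\,d(N,\mathcal A)<W+t/2$. A second use of concentration gives $F_{\mathbf Q}\{d(N,\mathcal A)>2n_b\}\le\delta$. Consequently every set $\mathcal A$ satisfies
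$$
F_{\mathbf P}(\mathcal A)\le F_{\mathbf Q}\{d(N,\mathcal A)\le2n_b\}+\delta .
$$

By Strassen's theorem [21], there is a coupling with $d(N,N')\le2n_b$ except with probability at most $\delta$. For each such pair, fix a histogram within distance $n_b$ of both. Given the true histogram, the attacker samples its partner from the coupling and moves to this intermediate histogram. The two attacked laws are then within $\delta$ in total variation, which gives $\mathsf{P_F}+\mathsf{P_M}\ge1-\delta$. ∎
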